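# The symmetric Ehrhard inequality holds for sets of large Gaussian measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that symmetric strips are extremal in the Gaussian Brunn–Minkowski problem for origin-symmetric convex sets in $\mathbb R^n$ of measure at least $1-\exp(-Cn^{1/3})$. This confirms Livshyts' symmetric Ehrhard conjecture in that range, and the exponent $1/3$ is optimal for the extremality of strips. Above a threshold independent of the dimension, we also obtain the sharp forms of the Gaussian (B)-theorem and of the strong dimensional Brunn–Minkowski condition. Finally, we show that a regular log-concave measure is hereditarily convex only if it is rotationally invariant, answering a question of Cordero-Erausquin and Eskenazis.

## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$ and $\Phi$ the standard normal distribution function. Ehrhard's inequality [9] states that
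$$\Phi^{-1}\big(\gamma((1-t)K+tL)\big)\ge(1-t)\Phi^{-1}(\gamma(K))+t\,\Phi^{-1}(\gamma(L)) \tag{E}$$
for convex sets $K,L$ and $t\in[0,1]$. Parallel half-spaces give equality, so (E) describes the exact concavity of $\gamma$ on convex sets.

On origin-symmetric convex sets more is true. The (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey [7] says that $t\mapsto\gamma(e^tK)$ is log-concave, and Eskenazis and Moschidis [10] proved that $\gamma^{1/n}$ is concave. Cordero-Erausquin and Rotem [8] extended both results to rotationally invariant log-concave measures. For all even log-concave measures they follow from the logarithmic Brunn–Minkowski inequality, a proof of which appeared in the preprint [16]. See [1, 14] for other recent Gaussian inequalities.

The exact concavity of $\gamma$ on symmetric convex sets is the subject of a conjecture of Livshyts [13]. Let $K$ be origin-symmetric and of class $C^2_+$, with support function $h_K$ and Gauss map $\nu_K$. For an even $\rho\in C^2(\mathbb S^{n-1})$, let $K(\rho,t)$ have support function $h_K+t\rho$. The concavity power $p(\gamma,K)$ is the largest $p$ such that $\frac{d^2}{dt^2}\gamma(K(\rho,t))^p\le0$ at $t=0$ for every such $\rho$. The symmetric Ehrhard conjecture asserts that, for a given measure, the least concavity power is that of a round cylinder $RB_2^k\times\mathbb R^{n-k}$. Lower bounds for $p(\gamma,K)$ were obtained in [13].

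Put $\Psi=2\Phi-1$ and
$$r(K)=\Psi^{-1}(\gamma(K)).$$
This is the half-width of a symmetric strip with the same measure as $K$. Our main result is the following.

**Theorem 1.1.** *There are absolute constants $C,c>0$ with the following properties. If $K,L\subset\mathbb R^n$ are origin-symmetric convex sets with $r(K),r(L)\ge Cn^{1/6}$, then*
$$r((1-t)K+tL)\ge(1-t)\,r(K)+t\,r(L)\qquad\text{for every }t\in[0,1]. \tag{1}$$
*For all large $n$, inequality (1) fails for two centered balls with $r(K),r(L)\ge cn^{1/6}$.*

The hypothesis holds when both measures exceed $1-\exp(-C'n^{1/3})$. Parallel strips give equality in (1). Its local form is $p(\gamma,K)\ge1+r\Psi(r)/\Psi'(r)$, where $r=r(K)$, and the right-hand side is the concavity power of a strip. Thus Theorem 1.1 proves the conjecture throughout the regime of strips, up to the constant in the threshold. It does not cover smaller sets, for which the conjecture involves other cylinders.

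Strips are known to be extremal in two related first-order problems. Barchiesi and Julin [3] proved that they minimize Gaussian perimeter among symmetric sets of measure close to one. The S-inequality of Latała and Oleszkiewicz [12] states that, for every origin-symmetric convex $K$,
$$r(sK)\ge s\,r(K),\qquad s\ge1. \tag{S}$$

Our second result concerns the strong dimensional Brunn–Minkowski condition of Armeniakos and Ulivelli [2], which for $\gamma$ reads
$$p(\gamma,K)\ge\frac{\gamma(K)}{\int_{\partial K}h_K(\nu_K)\,d\gamma}. \tag{2}$$
On a boundary, $d\gamma$ denotes surface measure weighted by the Gaussian density. They showed that this condition implies both the (B) and the dimensional Brunn–Minkowski inequalities. We find its sharp form for large sets, with a threshold that does not depend on $n$.

**Theorem 1.2.** *There is an absolute constant $a_0<1$ such that, for every $n$ and all origin-symmetric convex $K,L\subset\mathbb R^n$ with $\gamma(K),\gamma(L)\ge a_0$,*
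$$r\big((1-t)e^{ts}K+te^{(t-1)s}L\big)\ge r(K)^{1-t}r(L)^t,\qquad t\in[0,1],\ s\in\mathbb R. \tag{3}$$
*In particular, $t\mapsto r(e^tK)$ is log-concave on $[0,\infty)$. If $K$ is of class $C^2_+$ and $r=r(K)$, then*
$$p(\gamma,K)\ge\frac{\gamma(K)}{\int_{\partial K}h_K(\nu_K)\,d\gamma}+1+\frac{(r^2-1)\Psi(r)}{r\Psi'(r)}. \tag{4}$$

Equality holds in (3) when $K$ is a strip and $L=e^sK$. Since $\log\Psi(e^t)$ is increasing and concave, the theorem strengthens the (B)-theorem in its range. It is also a second-order counterpart of (S): that inequality says that $\log r(e^tK)$ has slope at least one, and (3) says that the slope is non-increasing. We do not know whether the restriction on the measure is necessary.

In [2], the strong dimensional condition is derived for all hereditarily convex measures. Let $d\mu=e^{-u}dx$, where $u\in C^2(\mathbb R^n)$ is even with positive definite Hessian, and let $\mathcal L_\mu f=\Delta f-\langle\nabla u,\nabla f\rangle$. Following [6], $\mu$ is hereditarily convex if
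$$\int\Big(\|\nabla^2f\|_{\rm HS}^2+\langle\nabla^2u\,\nabla f,\nabla f\rangle\Big)d\eta\ \ge\ \frac{\big(\int\mathcal L_\mu f\,d\eta\big)^2}{\int\mathcal L_\mu(|x|^2/2)\,d\eta} \tag{5}$$
whenever $d\eta/d\mu$ is even and log-concave and $f$ is even with $\mathcal L_\mu f\in L_2(\eta)$. Whether every even log-concave measure has this property is asked in [6, Question 16] and again in [2]. A short separate argument settles the question.

**Theorem 1.3.** *A measure $\mu$ as above is hereditarily convex if and only if it is rotationally invariant.*

Theorems 1.1 and 1.2 are proved by a maximum principle on the space of convex sets. We minimize a penalized deficit in which the Minkowski average may be slightly dilated, and perturb a minimizer by taking random level sets of convolutions. The dilation produces a cancellation in the second variation. It forces the square of an anisotropic perimeter to be almost linear in the anisotropy, and only strips have this property.

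The scheme is indebted to Korevaar's concavity maximum principle [11], Borell's proof of (E) [5], and the differential inequalities of Bavard and Pansu [4]. The random level sets are a form of the evolving sets of Morris and Peres [15]. We use (E) and (S), but not [16].

## 2. Preliminaries and proofs of the results

Let $\mathcal K$ be the family of closed, convex, origin-symmetric sets with non-empty interior, other than $\mathbb R^n$. Every $K\in\mathcal K$ satisfies $h_K\ge r(K)$ on the sphere, and hence contains $r(K)B_2^n$. For a positive semidefinite matrix $\Gamma$, set
$$U_K(\Gamma)=\frac{\int_K(\operatorname{tr}\Gamma-\langle\Gamma x,x\rangle)\,d\gamma}{\Psi'(r(K))},\qquad P_K(\Gamma)=\frac{\int_{\partial K}\langle\Gamma\nu_K,\nu_K\rangle^{1/2}\,d\gamma}{\Psi'(r(K))}.$$
The quantity $U_K$ is linear in $\Gamma$, and a change of variables gives
$$\frac d{ds}\Big|_{s=0}r\big((I+s\Gamma)K\big)=U_K(\Gamma). \tag{6}$$
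We write $\sigma(K)=U_K(I)-r(K)$. By (S), $\sigma(K)\ge0$.

**Lemma 2.1.** *There is an absolute constant $C_1\geq 2$ such that the following hold for $K,L\in\mathcal K$.*

1. *If $r(K)\ge1$, then $\sigma(K)\le7\sqrt n$.*
2. *If $r(K)=y-\delta$ and $r(L)=y+\delta$, where $y\ge C_1$ and $|\delta|\le1$, then $r\big(\frac{K+L}2\big)\ge y-C_1\delta^2y^{-3}$.*

*Proof.* Let $r=r(K)\ge 1$ and $q=1-\gamma(K)$. The standard bounds on Mills' ratio give $e^{-(r+1)^2/2}\le q\le\Psi'(r)/r$. The measure $\gamma$ conditioned on $\mathbb R^n\setminus K$ has relative entropy $\log(1/q)$ with respect to $\gamma$. Write its second moment as $ns^2$. Since Gaussians maximize entropy for a given second moment,
$$\log(1/q)\ge\tfrac n2(s^2-1-2\log s)\ge\tfrac n2(s-1)^2.$$
Thus $s\sqrt n\le\sqrt n+r+1$, and
$$U_K(I)=\frac{q\,(ns^2-n)}{\Psi'(r)}\le\frac{(r+1)^2+2\sqrt n\,(r+1)}r\le r+7\sqrt n.$$

For the second assertion, let $z(r)=\Phi^{-1}(\Psi(r))$, let $H=\Phi'/(1-\Phi)$, and put
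$$g(x)=\frac{x}{H(x)}=\int_0^\infty e^{-s-s^2/(2x^2)}\,ds,\qquad x>0.$$
The function $H$ is increasing, $H(x)\sim x$ at infinity, and $0\le g'(x)\le2x^{-3}$. From $1-\Phi(z)=2(1-\Phi(r))$ we obtain
$$\int_z^rH=\log2,\qquad z'=\frac{H(r)}{H(z)}\ge1,\qquad z''=-z'H(r)\big(g(r)-g(z)\big).$$
Hence $r-z=O(r^{-1})$ and $z''=O(r^{-3})$ for large $r$. By (E) and Taylor's formula, $z\big(r(\frac{K+L}2)\big)\ge z(y)-O(\delta^2y^{-3})$. The claim follows because $z'\ge1$. ∎

We next describe the perturbations. Let $\Gamma$ have rank $k\in\{1,2\}$. Let $Z$ be the random vector with covariance $\Gamma$ that is uniformly distributed on a centered $k$-dimensional ellipsoid $E$. For $s\ge0$ and $v\in(0,1)$, define
$$K^{s,v}=\{x:\ \mathbb P(x+sZ\in K)\ge v\}.$$

**Lemma 2.2.** *Let $K,L,M\in\mathcal K$ and $\alpha,\beta>0$. If $\alpha K+\beta L\subset M$, then*
$$\alpha K^{s,v}+\beta L^{s',v}\subset M^{\alpha s+\beta s',v}. \tag{7}$$
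*For small $s$ we have $K^{s,v}\in\mathcal K$ and $r(K^{s,v})-r(K)=O(s)$, uniformly in $v$. Moreover, there is a function $\zeta$, depending only on $k$, with $\int_0^1\zeta=0$ and $\int_0^1\zeta^2=1$, such that as $s\to0^+$*
$$r(K^{s,v})=r(K)+s\,\zeta(v)P_K(\Gamma)+o(s)\quad\text{for each }v, \tag{8}$$
$$\int_0^1r(K^{s,v})\,dv=r(K)+\frac{s^2}2\Big(r(K)P_K(\Gamma)^2-U_K(\Gamma)\Big)+o(s^2). \tag{9}$$

*Proof.* Take $x\in K^{s,v}$ and $x'\in L^{s',v}$. The sets $A=(K-x)\cap sE$ and $A'=(L-x')\cap s'E$ are non-empty, with $k$-dimensional volumes at least $v|sE|$ and $v|s'E|$. Also,
$$\alpha A+\beta A'\subset(M-\alpha x-\beta x')\cap(\alpha s+\beta s')E.$$
The Brunn–Minkowski inequality in the span of $E$ gives (7). In particular $K^{s,v}$ is convex. It is also closed and symmetric.

Choose $c$ with $E\subset cK$. For small $s$,
$$(1-cs)K\subset K^{s,v}\subset(1+cs)K,$$
which gives the uniform estimate. For $x\in\partial K$, define $\xi_s(x)\in[-c,c]$ by $(1+s\xi_s(x))x\in\partial K^{s,v}$.

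For every vector $\nu$, the variable $\langle Z,\nu\rangle$ has the law of $\langle\Gamma\nu,\nu\rangle^{1/2}X$. Here $X$ is symmetric, has variance one, has a positive density on the interior of its support, and its law depends only on $k$. Define $\zeta$ by $\mathbb P(X\ge\zeta(v))=v$.

At almost every $x\in\partial K$ the outer normal $\nu$ is unique. As $s\downarrow0$, the sets $(K-x)/s$ then increase, and their union lies between the open and the closed half-space with outer normal $\nu$. Since $(1+s\xi)x\in K^{s,v}$ exactly when $\mathbb P(\xi x+Z\in(K-x)/s)\ge v$, it follows that
$$\xi_s(x)\langle x,\nu\rangle\longrightarrow\zeta(v)\langle\Gamma\nu,\nu\rangle^{1/2}.$$
This also holds when $\Gamma\nu=0$. Writing $\varphi_n$ for the Gaussian density, polar coordinates give
$$\gamma(K^{s,v})-\gamma(K)=\int_{\partial K}\langle x,\nu_K\rangle\int_1^{1+s\xi_s(x)}t^{n-1}\varphi_n(tx)\,dt\,d\mathcal H^{n-1}(x),$$
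and (8) follows by dominated convergence. Finally, by Fubini's theorem,
$$\int_0^1\gamma(K^{s,v})\,dv=\mathbb E\,\gamma(K-sZ)=\gamma(K)-\frac{s^2}2\Psi'(r(K))\,U_K(\Gamma)+o(s^2).$$
Since $(\Psi^{-1})''(\Psi(r))=r/\Psi'(r)^2$, Taylor's formula yields (9). ∎

The following criterion will identify the minimizers.

**Lemma 2.3.** *Let $M\in\mathcal K$. Suppose that a linear functional $Q$ on symmetric matrices satisfies*
$$|Q(\Gamma)-P_M(\Gamma)^2|\le\tfrac1{10}P_M(\Gamma)^2$$
*for every positive semidefinite $\Gamma$ of rank one or two. Then $M$ is a strip.*

*Proof.* The quadratic form $e\mapsto Q(e\otimes e)$ is non-negative. Suppose that its rank is at least two, and choose $e_1,e_2$ orthonormal for this form. Put $e_\theta=\cos\theta\,e_1+\sin\theta\,e_2$ and $\Gamma=e_1\otimes e_1+e_2\otimes e_2$. Then
$$P_M(e_\theta\otimes e_\theta)^2\ge\tfrac{10}{11},\qquad P_M(\Gamma)^2\le\tfrac{20}9.$$
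On the other hand, $\langle\Gamma\nu,\nu\rangle^{1/2}=\frac14\int_0^{2\pi}|\langle\nu,e_\theta\rangle|\,d\theta$, so
$$P_M(\Gamma)^2\ge\frac{\pi^2}4\cdot\frac{10}{11}>\frac{20}9,$$
a contradiction. The form therefore vanishes on a hyperplane. For $e$ in that hyperplane $P_M(e\otimes e)=0$, so the distributional derivative of $\mathbf 1_M$ in direction $e$ vanishes. Hence $M$ is a strip. ∎

Theorems 1.1 and 1.2 both follow from one local estimate.

**Proposition 2.4.** *There is an absolute constant $C_0$ with the following property. Let $m\ge1$, and let $K_0\in\mathcal K$ be of class $C^2_+$ with $r(K_0)^3\ge C_0m$. For an even $\rho\in C^2(\mathbb S^{n-1})$, denote by $r',r''$ the derivatives of $r(K_0(\rho,t))$ at $t=0$. Then*
$$r''\le\frac{\min\{\sigma(K_0),2m\}}{3m^2}\,(r')^2. \tag{10}$$
*If in addition $m\ge4\sqrt n$, then $r''\le0$.*

*Proof.* We fix a small absolute constant $\varepsilon>0$, and then take $C_0$ large in terms of $\varepsilon$. The constants implicit in $O(\cdot)$ are absolute and independent of $\varepsilon$. We use a parameter $\vartheta$, which equals $1$ in the proof of (10). If $m\ge4\sqrt n$, it may be any number in $(0,1]$.

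*Step 1: the penalized deficit.* Put $r_0=r(K_0)/4$ and $r_1=4r_0/\vartheta$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $y\ge r_0$, define
$$\psi(y)=\frac\varepsilon m\Big(\chi\big(\tfrac y{2r_0}\big)^2+\vartheta\Big),\qquad b(y)=\frac{C_1}{y^3}\Big(\chi\big(\tfrac y{r_0}\big)+1-\chi\big(\tfrac y{r_1}\big)\Big).$$
Then $\psi(4r_0)=\varepsilon\vartheta/m$ and $b(4r_0)=0$. Moreover,
$$m\Big(\psi+y|\psi'|+|\psi''|+\frac{(\psi')^2}\psi\Big)=O(\varepsilon),\qquad b+y|b'|+|b''|\le\varepsilon\psi. \tag{11}$$
The second bound holds for large $C_0$ because $y^{-3}\le m\psi(y)/(\varepsilon r_0^3)$ on the support of $b$.

For $K,L,M\in\mathcal K$ and $\tau\in\mathbb R$, write $r_J=r(J)$ and
$$y=\frac{r_K+r_L}2,\qquad\delta=\frac{r_L-r_K}2,\qquad\lambda=\sqrt{1+\tau^2}.$$
Call $(K,L,M,\tau)$ admissible if $y\ge r_0$, $|\delta|\le1$ and $\frac\lambda2(K+L)\subset M$. For $N>0$, set
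$$\mathcal F=\frac{r_M}\lambda-y+R(y,\delta,\tau),\qquad R=m\big(\tau-\psi(y)\delta\big)^2+b(y)\delta^2+N\delta^4.$$
We claim that, for all sufficiently large $N$,
$$\mathcal F\ge0\quad\text{for every admissible quadruple.} \tag{12}$$

Suppose otherwise. By (S) and Lemma 2.1, every admissible quadruple satisfies $r_M/\lambda\ge y-C_1\delta^2y^{-3}$. Hence $\mathcal F<0$ implies
$$R<C_1\delta^2y^{-3},\qquad r_M<\lambda y. \tag{13}$$
In particular $\delta\ne0$ and $b(y)<C_1y^{-3}$, so $r_0<y<2r_1$. Also $N\delta^2<C_1y^{-3}$, and both $\tau$ and $r_M$ are bounded.

The sets in a minimizing sequence contain a fixed ball, so their Minkowski functionals are uniformly Lipschitz. Along a subsequence these converge locally uniformly to seminorms. The Gaussian measures converge and the inclusion passes to the limit. Thus $\mathcal F$ attains a negative minimum.

From now on $(K,L,M,\tau)$ is a minimizer. The constraints $y\ge r_0$ and $|\delta|\le1$ are inactive, and $\delta\to0$ as $N\to\infty$.

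*Step 2: estimates for the penalty.* Write $\tau=\alpha\delta$ and $\psi=\psi(y)$. We first show that
$$\tfrac12\psi\le\alpha\le\tfrac32\psi. \tag{14}$$
If $\vartheta=1$, then (13) gives $m(\alpha-\psi)^2\le C_1r_0^{-3}\le\varepsilon^2/(4m)\le m\psi^2/4$.

If $m\ge4\sqrt n$, we vary $\tau$ and dilate $M$ in proportion to $\lambda$. By (6), minimality gives
$$\sigma(M)\,\tau\lambda^{-3}+2m(\tau-\psi\delta)=0.$$
Since $0\le\sigma(M)\le7\sqrt n\le2m$, we again obtain (14).

Subscripts on $R$ will denote partial derivatives. Put
$$\kappa=R_\delta/\delta=-2m\psi(\alpha-\psi)+2b+4N\delta^2.$$
By (13) and $\psi\sqrt m\le1$, we have $|\kappa|=O(y^{-3/2})$. By (14), $\kappa\ge-m\psi^2$. Therefore
$$y|\kappa|\le\varepsilon,\qquad\kappa\ge-O(\varepsilon\psi). \tag{15}$$
The other derivatives we need are
$$\begin{aligned}
R_y/\delta^2&=-2m(\alpha-\psi)\psi'+b', &\qquad R_{yy}/\delta^2&=2m(\psi')^2-2m(\alpha-\psi)\psi''+b'',\\
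R_{y\delta}/\delta&=2m(2\psi-\alpha)\psi'+2b', & R_{\delta\delta}&=2m\psi^2+2b+12N\delta^2.
\end{aligned}$$
Hence (11), (13) and (14) give
$$\frac{y|R_y|}{\delta^2}+\frac{|R_{yy}|}{\delta^2}+\frac{|R_{y\delta}|}{|\delta|}=O(\varepsilon\psi),\qquad|R_{\delta\delta}|=O(\varepsilon). \tag{16}$$

*Step 3: first variations.* We now keep $\tau$ fixed. The partial derivatives of $\mathcal F$ with respect to $r_K$ and $r_L$ are $-w_K$ and $-w_L$, where
$$2w_K=1-R_y+R_\delta,\qquad2w_L=1-R_y-R_\delta.$$
Fix $\Gamma$ of rank one or two, and omit it from the notation.

By (7), the quadruple $(K^{s,v},L,M^{\lambda s/2,v},\tau)$ is admissible for small $s$. Since $\zeta$ takes both signs, (8) and minimality give $P_M=2w_KP_K$. The same argument applies to $L$. We may also apply $I+s\Gamma$ to all three sets and use (6). Altogether,
$$P_M=2w_KP_K=2w_LP_L,\qquad U_M=\lambda\,(w_KU_K+w_LU_L). \tag{17}$$

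*Step 4: second variation.* Let $\omega\in\{\alpha,-\alpha\}$, and choose the positive speeds
$$s_K=1-\omega\delta,\qquad s_L=1+\omega\delta,\qquad s_M=\lambda.$$
By (7), replacing each $J\in\{K,L,M\}$ by $J^{ss_J,v}$ preserves admissibility for small $s$. We average $\mathcal F$ over $v$ and expand using Lemma 2.2. Minimality gives
$$0\le\lambda\,(r_MP_M^2-U_M)-\sum_{J=K,L}w_Js_J^2\,(r_JP_J^2-U_J)+\mathcal R. \tag{18}$$
Here $\mathcal R$ is the Hessian of $R$ in the variables $(y,\delta)$, evaluated on the vector
$$\tfrac12\,\big(s_LP_L+s_KP_K,\ \ s_LP_L-s_KP_K\big).$$

The speeds were chosen so that $1+\omega^2\delta^2=\lambda^2$. By (17), this eliminates $U_M$:
$$\sum_{J=K,L}w_Js_J^2U_J-\lambda U_M=2\omega\delta^2Q,\qquad\text{where}\quad Q=\frac{w_LU_L-w_KU_K}\delta.$$
The functional $Q$ is linear in $\Gamma$ and does not depend on the sign of $\omega$.

By (17), each remaining term in (18) is $P_M^2$ times a number independent of $\Gamma$. We expand these numbers as $N\to\infty$, with all other parameters fixed. First,
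$$\begin{aligned}
\sum_{J=K,L}w_Js_J^2r_JP_J^2&=\frac{P_M^2}2\sum_\pm\frac{(1\pm\omega\delta)^2(y\pm\delta)}{1-R_y\mp\kappa\delta}\\
&=P_M^2\Big[y+yR_y+\delta^2\big(y(\omega+\kappa)^2+2\omega+\kappa+o(1)\big)\Big].
\end{aligned}$$
Second, (13) gives $\lambda r_M\le y(1+\omega^2\delta^2)$. Third, by (14) and (16),
$$\begin{aligned}
\mathcal R&=P_M^2\Big[R_{yy}+2(\omega+\kappa)\delta R_{y\delta}+(\omega+\kappa)^2\delta^2R_{\delta\delta}+o(\delta^2)\Big]\\
&\le P_M^2\,\delta^2\big[O(\varepsilon\psi)+\kappa^2+o(1)\big].
\end{aligned}$$
Substituting in (18) and dividing by $\delta^2$, we obtain
$$2\omega\,(Q-P_M^2)\ge P_M^2\Big[\kappa+2y\omega\kappa+(y-1)\kappa^2+\frac{yR_y}{\delta^2}-O(\varepsilon\psi)-o(1)\Big].$$

Since $\psi\ge\varepsilon\vartheta/m$, estimates (14)–(16) show that the bracket is at least $-O(\varepsilon\psi)$ for large $N$. This holds for both signs of $\omega$, and $|\omega|\ge\psi/2$. Therefore
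$$|Q(\Gamma)-P_M(\Gamma)^2|\le O(\varepsilon)\,P_M(\Gamma)^2$$
for all $\Gamma$ of rank one or two.

For small $\varepsilon$, Lemma 2.3 shows that $M=\{x:|\langle x,\theta\rangle|\le r_M\}$ for some unit vector $\theta$. But then
$$r_M\ge\tfrac\lambda2\big(h_K(\theta)+h_L(\theta)\big)\ge\lambda y,$$
contradicting (13). This proves (12).

*Step 5: conclusion.* Fix $N$ for which (12) holds, and let $\alpha$ now be any real number. Apply (12) with
$$K=K_0(\rho,-t),\qquad L=K_0(\rho,t),\qquad\tau=\alpha\delta,\qquad M=\lambda K_0.$$
As $t\to0$, we have $\delta=r't+o(t)$ and $y=r(K_0)+\frac12r''t^2+o(t^2)$. By (6), $r_M/\lambda=r(K_0)+\frac12\sigma(K_0)\tau^2+o(t^2)$. Hence
$$r''\le\Big(\sigma(K_0)\,\alpha^2+2m\big(\alpha-\tfrac{\varepsilon\vartheta}m\big)^2\Big)(r')^2.$$
The choices $\alpha=\varepsilon\vartheta/m$ and $\alpha=0$ give
$$r''\le\frac{\varepsilon^2\vartheta^2}{m^2}\min\{\sigma(K_0),2m\}\,(r')^2.$$
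For $\vartheta=1$ this implies (10). If $m\ge4\sqrt n$, we let $\vartheta\to0$, which is allowed because $C_0$ does not depend on $\vartheta$. ∎

We can now prove the theorems. In the inequalities of Theorems 1.1 and 1.2, approximation from inside lets us assume that $K$ and $L$ are of class $C^2_+$, after a slight increase of the thresholds.

**Proof of Theorem 1.1.** Take $C^3>4C_0$ and put $K_t=(1-t)K+tL$. By (E), $r(K_t)\ge\min\{r(K),r(L)\}$. Proposition 2.4 with $m=4\sqrt n$ therefore applies to every $K_t$. It shows that $t\mapsto r(K_t)$ is concave, which proves (1).

For the second assertion, let $k=n-1$ and let $G$ be a standard Gaussian vector. The variable $X=\sqrt2(|G|-\sqrt k)$ has density proportional to $e^{f}$, where
$$f(x)=k\log\big(1+x/\sqrt{2k}\big)-x\sqrt{k/2}-x^2/4.$$
We have $f(x)\le-x^2/4$, and $f(x)\to-x^2/2$ pointwise as $n\to\infty$. Hence $\int e^f\to\sqrt{2\pi}$. Moreover, $0\le f(x)+x^2/2\le x^3/\sqrt k$ for $x\ge0$.

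Put $x_0=cn^{1/6}$. For $x\in[x_0,3x_0]$, the contribution of $(6x_0,\infty)$ to $\mathbb P(X>x)$ is negligible, so
$$\mathbb P(X>x)=(1-\Phi(x))\exp\big(O(c^3)+o(1)\big).$$
The centered ball $B_x$ of radius $\sqrt k+x/\sqrt2$ satisfies $2(1-\Phi(r(B_x)))=\mathbb P(X>x)$. Thus
$$r(B_x)=x+\frac{\log2+O(c^3)+o(1)}x.$$
Since $B_{2x_0}=\frac12(B_{x_0}+B_{3x_0})$ and $\frac12<\frac12(1+\frac13)$, inequality (1) fails for $B_{x_0}$ and $B_{3x_0}$ when $c$ is small and $n$ is large. ∎

**Proof of Theorem 1.2.** Choose $a_0>\Psi(\sqrt{C_0})$. For $K_0$ of class $C^2_+$ with $r=r(K_0)\ge\sqrt{C_0}$, apply (10) with $m=r$. Writing $\sigma=\sigma(K_0)$ and $U=U_{K_0}(I)=r+\sigma$, we get
$$r''\le\frac{\min\{\sigma,2r\}}{3r^2}(r')^2\le\frac{\sigma}{r(r+\sigma)}(r')^2=\Big(\frac1r-\frac1U\Big)(r')^2. \tag{19}$$
The divergence theorem gives $\Psi'(r)\,U=\int_{\partial K_0}h_{K_0}(\nu_{K_0})\,d\gamma$. Together with $\Psi''(r)=-r\Psi'(r)$, this turns (19) into (4).

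Now let $K_t=(1-t)e^{ts}K+te^{(t-1)s}L$. The two coefficients have sum at least one. Hence $K_t$ contains a Minkowski convex combination of $K$ and $L$, and (19) applies to it.

The support functions $h_t$ of $K_t$ satisfy $\ddot h_t=2s\dot h_t-s^2h_t$. Let $r,r',r'',U$ refer to the body $K_t$ and the perturbation $\rho=\dot h_t$. The chain rule and (19) give
$$\frac{d^2}{dt^2}r(K_t)=r''+2sr'-s^2U\le r''+\frac{(r')^2}U\le\frac{(r')^2}r.$$
So $\log r(K_t)$ is concave, which proves (3). Applying (3) to two dilates of $K$ gives the log-concavity of $t\mapsto r(e^tK)$. ∎

**Proof of Theorem 1.3.** Rotationally invariant log-concave measures are hereditarily convex by [6, 8]. For the converse we may assume $n\ge2$. Fix orthogonal unit vectors $e,v$, and write $x=te+y$ with $y\perp e$. For an odd $g\in C_c^\infty(\mathbb R)$ and $s\in\mathbb R$, consider the even function
$$f(x)=\tfrac12|y|^2+s\,g(t)\langle y,v\rangle.$$
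On the line $\mathbb Re$,
$$\nabla f=sg\,v,\qquad\|\nabla^2f\|_{\rm HS}^2=n-1+2s^2(g')^2,\qquad\mathcal L_\mu f=n-1-sg\,\partial_vu.$$

Apply (5) to the normalized restriction of $\mu$ to $\{|t|\le T,\ |y|\le\varepsilon\}$. Let $\varepsilon\to0$ and then $T\to\infty$. The limiting probability measure $\eta_e$ on the line has density proportional to $e^{-u(te)}$, and integration by parts gives $\int\mathcal L_\mu(|x|^2/2)\,d\eta_e=n-1$. Consequently,
$$(n-1)\big(n-1+O(s^2)\big)\ge\Big(n-1-s\int g\,\partial_vu\,d\eta_e\Big)^2.$$
Letting $s\to0$ from both sides shows that $\int g\,\partial_vu\,d\eta_e=0$. Since $g$ is arbitrary and $t\mapsto\partial_vu(te)$ is odd, this function vanishes. Thus $\nabla u(x)$ is parallel to $x$ for every $x\neq0$, and $u$ is constant on centered spheres. ∎

## References

1. B. Ammari, *Sharp Gaussian Brunn–Minkowski inequalities*, arXiv:2611.22749.
2. S. Armeniakos and J. Ulivelli, *A strengthening of the dimensional Brunn–Minkowski conjecture implies the (B)-conjecture*, arXiv:2602.23350.
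3. M. Barchiesi and V. Julin, *Symmetry of minimizers of a Gaussian isoperimetric problem*, Probab. Theory Related Fields 177 (2020).
4. C. Bavard and P. Pansu, *Sur le volume minimal de $\mathbb R^2$*, Ann. Sci. École Norm. Sup. 19 (1986).
5. C. Borell, *The Ehrhard inequality*, C. R. Math. Acad. Sci. Paris 337 (2003).
6. D. Cordero-Erausquin and A. Eskenazis, *Concavity principles for weighted marginals*, arXiv:2506.16941.
7. D. Cordero-Erausquin, M. Fradelizi and B. Maurey, *The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems*, J. Funct. Anal. 214 (2004).
8. D. Cordero-Erausquin and L. Rotem, *Improved log-concavity for rotationally invariant measures of symmetric convex sets*, Ann. Probab. 51 (2023).
9. A. Ehrhard, *Symétrisation dans l'espace de Gauss*, Math. Scand. 53 (1983).
10. A. Eskenazis and G. Moschidis, *The dimensional Brunn–Minkowski inequality in Gauss space*, J. Funct. Anal. 280 (2021).
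11. N. Korevaar, *Convex solutions to nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 32 (1983).
12. R. Latała and K. Oleszkiewicz, *Gaussian measures of dilatations of convex symmetric sets*, Ann. Probab. 27 (1999).
13. G. V. Livshyts, *On a conjectural symmetric version of Ehrhard's inequality*, Trans. Amer. Math. Soc. 377 (2024).
14. E. Milman, S. Nakamura and H. Tsuji, *Gaussian inequalities with different covariance matrices – the heterovariant Gaussian Brunn–Minkowski inequality*, arXiv:2610.13596.
15. B. Morris and Y. Peres, *Evolving sets, mixing and heat kernel bounds*, Probab. Theory Related Fields 133 (2005).
16. OpenAI, *The logarithmic Brunn–Minkowski conjecture*, preprint (2026), github.com/openai/math.
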